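\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rad}{\mathrm{rad}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\begin{document}

\title[Radial dynamic debonding as an ODE in $L^1$]{Radial dynamic debonding\\ as an ordinary differential equation in $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The debonding of a circular thin film is modelled by a damped wave equation on an annulus that grows according to Griffith's criterion. We give a short, self-contained proof of the theorem of Lazzaroni, Molinarolo, and Solombrino on existence and uniqueness of radial solutions. In characteristic coordinates, the front and the displacement near it solve a single ordinary differential equation in $L^1\times\R$, whose right-hand side is locally Lipschitz. The proof applies to all data of finite energy.
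\end{abstract}

\maketitle

\noindent{\bf 2020 Mathematics Subject Classification:} 35L05, 35R35, 34G20, 74H20, 74K35.

\section*{Introduction}

Peeling tests are among the few problems of dynamic fracture in which the motion of the body and the advance of the front can both be determined rigorously. For their mechanical background see \cite{BK,Fre,DMC}, and for a related hyperbolic free boundary problem see \cite{KO,Nak}. A film glued to a rigid substrate is lifted at its edge. The free part vibrates, and the front separating it from the glued part advances when the energy release rate reaches the toughness of the glue. Thus the front determines the domain of the wave equation, and the solution of the wave equation determines the speed of the front.

In dimension one, existence and uniqueness were proved by Dal Maso, Lazzaroni, and Nardini \cite{DLN} without damping and by Riva and Nardini \cite{RN} with damping; continuous dependence is studied in \cite{Riv}. Lazzaroni, Molinarolo, and Solombrino \cite[Theorem 3.6]{LMS} obtained existence and uniqueness of radial solutions in dimension two. A formulation for fronts of general shape is proposed in \cite{LMRS}.

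Here we give a simpler proof of the theorem of \cite{LMS} (see Theorem \ref{thm:main}). The original proof adapts the fixed point scheme of \cite[Section 4]{RN}, which acts on pairs made of a continuous displacement and a front. That scheme needs an invariant set, an equicontinuity estimate and the Ascoli--Arzel\`a theorem to obtain a complete metric space, and contraction estimates comparing the representation formulas of two different fronts.

We replace all of this by the Cauchy--Lipschitz theorem. We take $\xi=t-r$ as the evolution variable, where $r$ is the distance from the edge, and regard the displacement, extended by zero, as a function of $\xi$ with values in $L^1$ of the variable $\eta=t+r$. If the front is the graph $\eta=\gamma(\xi)$, it enters the equation of motion only through the factor $\chi_{(-\xi,\gamma)}$, and \emph{this factor is a Lipschitz function of $\gamma$ with values in $L^1$}. In the other direction, the displacement enters the flow rule only through an integral along a characteristic, which is a bounded linear functional on $L^1$. Hence the coupled problem is locally an ordinary differential equation in $L^1\times\R$, namely \eqref{ode}. To our knowledge this formulation is new.

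The statement of the theorem involves the solution for a given front and the energy release rate, so we treat these too, in Sections \ref{sec:given} and \ref{sec:energy}. One representation formula, valid on the whole time interval and without case distinctions, is enough for both. Several ingredients come from earlier work. The recursion for the travelling waves and the parametrization of the front by $t-r$ are from \cite{DLN}. The use of Duhamel's formula, and of an integral norm for displacements extended by zero, is from \cite{RN}. The change of unknown \eqref{defh} is from \cite{LMS}, and the use of Lebesgue points for the energy release rate follows \cite{DLN,RN}. No result of these papers is assumed.

Our hypotheses are weaker than those of \cite{LMS}, where the load and the initial displacement are Lipschitz, the initial velocity is bounded, and the toughness lies between two positive constants. As in the one-dimensional result of \cite{RN}, we only need data of finite energy and no global bounds on the toughness. As in \cite{LMS}, uniqueness is understood among radial solutions.

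\section{The displacement for a given front}\label{sec:given}

Fix $R>\rho_0>0$ and $\alpha\ge0$. We write $B_R$ for the open disk of radius $R$ centered at the origin and $\mathcal C_{a,b}:=\{x\in\R^2 : a<|x|<b\}$. The subscript ``rad'' denotes subspaces of radial functions. An \emph{admissible front} in $[0,T]$ is a Lipschitz function $\rho\colon[0,T]\to[\rho_0,R)$ with $\rho(0)=\rho_0$ and $0\le\dot\rho<1$ a.e. Given such a front, let $\mathcal O_\rho:=\{(t,x) : 0<t<T,\ x\in\mathcal C_{R-\rho(t),R}\}$ and consider the problem
\begin{equation}\label{equ}
\begin{dcases}
u_{tt}-\Delta u+\alpha u_t=0 &\text{in }\mathcal O_\rho,\\
u(t,x)=w(t) &\text{for }|x|=R,\\
u(t,x)=0 &\text{for }|x|=R-\rho(t),\\
u(0,\cdot)=u_0,\quad u_t(0,\cdot)=u_1 &\text{in }\mathcal C_{R-\rho_0,R}.
\end{dcases}
\end{equation}
Throughout the paper the data satisfy
\begin{equation}\label{data}
\begin{gathered}
w\in W^{1,2}_{\mathrm{loc}}([0,+\infty)),\qquad u_0\in W^{1,2}_\rad(\mathcal C_{R-\rho_0,R}),\qquad u_1\in L^2_\rad(\mathcal C_{R-\rho_0,R}),\\
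u_0=w(0)\ \text{ on }\{|x|=R\},\qquad u_0=0\ \text{ on }\{|x|=R-\rho_0\}.
\end{gathered}
\end{equation}

\begin{defin}\label{def:sol}
A \emph{radial solution} of \eqref{equ} is a function $u\in W^{1,2}(\mathcal O_\rho)$, radial in $x$, that satisfies the equation in the sense of distributions, the boundary conditions in the sense of traces, and the two initial conditions in $L^2$ and $W^{-1,2}$, respectively. We extend $u$ by zero for $|x|<R-\rho(t)$.
\end{defin}

\subsection{Reduction to one space dimension}
Set $r:=R-|x|$ and $v(t,r):=u(t,x)$, and define $v_0$ and $v_1$ from $u_0$ and $u_1$ in the same way. The equation becomes
\begin{equation}\label{eqv}
v_{tt}-v_{rr}=-\frac{v_r}{R-r}-\alpha v_t\qquad\text{in }\Omega:=\{(t,r) : 0<t<T,\ 0<r<\rho(t)\}.
\end{equation}
The first-order terms are removed by the substitution
\begin{equation}\label{defh}
v=\mu h,\qquad \mu(t,r):=e^{-\alpha t/2}(R-r)^{-1/2}.
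\end{equation}
Since $\rho(T)<R$, the factor $\mu$ is smooth and positive on $\overline\Omega$. Hence $u$ is a radial solution of \eqref{equ} if and only if $h\in W^{1,2}(\Omega)$ solves, in the corresponding sense,
\begin{equation}\label{eqh}
h_{tt}-h_{rr}=qh\ \text{ in }\Omega,\qquad h(t,0)=z(t),\quad h(t,\rho(t))=0,\qquad h(0,\cdot)=h_0,\quad h_t(0,\cdot)=h_1,
\end{equation}
where $q(r):=\frac14\big(\alpha^2+(R-r)^{-2}\big)$ and
\[
z(t):=R^{1/2}e^{\alpha t/2}w(t),\qquad h_0:=(R-r)^{1/2}v_0,\qquad h_1:=(R-r)^{1/2}\big(v_1+\tfrac\alpha2v_0\big).
\]
By \eqref{data}, $z$ and $h_0$ are of class $W^{1,2}$, $h_1\in L^2(0,\rho_0)$, $h_0(0)=z(0)$, and $h_0(\rho_0)=0$.

We shall often use the following standard fact (see \cite[Chapter 3]{Leo}). Let $\theta$ be absolutely continuous on a compact interval, with $\dot\theta>0$ a.e. Then $\theta^{-1}$ has the same properties, both maps preserve null sets, $F\circ\theta$ is absolutely continuous whenever $F$ is, and the chain rule and the change of variables formula hold. This applies in particular to
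\[
\phi(t):=t-\rho(t)\qquad\text{and}\qquad\psi(t):=t+\rho(t).
\]
As $\phi$ and $\psi$ are strictly increasing, each characteristic line $t\pm r=\mathrm{const}$ meets $\Omega$ in a (possibly empty) segment and meets $\partial\Omega$ in at most two points.

\subsection{Existence and representation of the displacement}
For $h\in L^2(\Omega)$ we set $qh:=0$ outside $\Omega$ and introduce the Duhamel integral
\[
D[h](t,r):=\frac12\int_0^t\int_{r-t+\tau}^{r+t-\tau}(qh)(\tau,\sigma)\,d\sigma\,d\tau,\qquad (t,r)\in[0,T]\times\R.
\]
This function is continuous, belongs to $C^0([0,T];W^{1,2}(\R))\cap C^1([0,T];L^2(\R))$, and solves the wave equation on the line with source $qh$ and zero initial data. Moreover,
\begin{equation}\label{derD}
(\partial_t\pm\partial_r)D[h](t,r)=\int_0^t(qh)\big(\tau,r\pm(t-\tau)\big)\,d\tau .
\end{equation}
If $h\in C^0(\overline\Omega)$, the right-hand side is continuous by dominated convergence, so $D[h]$ is of class $C^1$.

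\begin{teo}\label{thm:given}
For every admissible front in $[0,T]$, problem \eqref{equ} has exactly one radial solution $u$. It is continuous on $[0,T]\times\overline B_R$ and belongs to $C^0([0,T];W^{1,2}_\rad(B_R))\cap C^1([0,T];L^2_\rad(B_R))$. Moreover,
\begin{equation}\label{rep}
h(t,r)=f(t-r)+g(t+r)+D[h](t,r)\qquad\text{in }\overline\Omega,
\end{equation}
where $f\in W^{1,2}(-\rho_0,T)$ and $g\in W^{1,2}(0,\psi(T))$ are determined, for $r\in[0,\rho_0]$ and $t\in[0,T]$, by
\begin{align}
f(-r)&=\frac12\Big(h_0(r)-\int_0^rh_1\Big), & g(r)&=\frac12\Big(h_0(r)+\int_0^rh_1\Big),\label{init}\\
f(t)&=z(t)-g(t)-D[h](t,0), & g(\psi(t))&=-f(\phi(t))-D[h](t,\rho(t)).\label{refl}
\end{align}
\end{teo}

\begin{proof}
\emph{Step 1: a Volterra equation.} Let $h\in L^2(\Omega)$ be arbitrary. Since $\phi(t)\le t-\rho_0$ and $\psi(t)\ge t+\rho_0$, formulas \eqref{init}--\eqref{refl} determine $f$ and $g\circ\psi$ successively on $[0,\rho_0]$, $[\rho_0,2\rho_0]$, and so on, in $N:=\lceil T/\rho_0\rceil$ steps. The resulting $f$ and $g$ are continuous, because $h_0(0)=z(0)$ and $h_0(\rho_0)=0$. Denote by $\mathcal L[h]\in C^0(\overline\Omega)$ the right-hand side of \eqref{rep}.

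The map $\mathcal L$ is affine, and its linear part $\mathcal L_0$ is obtained by taking zero data. In that case let $M(t):=\sup_{[0,t]\times\R}|D[h]|$. Each step of the recursion, performed up to time $t$, increases the bound on $|f|$ and $|g|$ by at most $M(t)$. Hence, for $h\in C^0(\overline\Omega)$,
\[
|\mathcal L_0[h](t,r)|\le(2N+1)M(t)\le C\int_0^t\max_\sigma|h(\tau,\sigma)|\,d\tau .
\]
It follows that $\|\mathcal L_0^n\|\le(CT)^n/n!$, so $\mathcal L$ has exactly one fixed point $h$ in $C^0(\overline\Omega)$.

\emph{Step 2: existence and regularity.} For this fixed point $D[h]$ is of class $C^1$. The map $\phi\circ\psi^{-1}$ is increasing and $1$-Lipschitz, so composition with it preserves $W^{1,2}$. The recursion therefore gives $f,g\in W^{1,2}$. By \eqref{rep}, $h$ belongs to $W^{1,2}(\Omega)$ and solves the equation in \eqref{eqh}; the initial and boundary conditions are \eqref{init} and \eqref{refl}. Since $h$ vanishes on the front, its extension by zero is continuous and of class $W^{1,2}$, with derivatives
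\[
h_t=\chi_\Omega\big(\dot f(t-r)+\dot g(t+r)+D[h]_t\big),\qquad h_r=\chi_\Omega\big(-\dot f(t-r)+\dot g(t+r)+D[h]_r\big).
\]
By the continuity of translations, both belong to $C^0([0,T];L^2(0,R))$. This gives the regularity of $u$.

\emph{Step 3: uniqueness.} Let $h\in W^{1,2}(\Omega)$ be any solution of \eqref{eqh}. Then $\tilde h:=h-D[h]$ solves the homogeneous wave equation, so $\tilde h_t\pm\tilde h_r$ is constant along almost every segment $t\pm r=\mathrm{const}$ in $\Omega$. Hence \eqref{rep} holds in $\Omega$ for some $f\in W^{1,2}_{\mathrm{loc}}(-\rho_0,T)$ and $g\in W^{1,2}_{\mathrm{loc}}(0,\psi(T))$. The initial conditions read $f(-r)+g(r)=h_0(r)$ and $\dot f(-r)+\dot g(r)=h_1(r)$, which is \eqref{init} after moving a constant from $f$ to $g$. The boundary conditions are \eqref{refl}. Thus $h=\mathcal L[h]\in C^0(\overline\Omega)$, and $h$ is the fixed point of Step 1.
\end{proof}

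\begin{rem}\label{rem:restart}
We call $u$ the \emph{displacement} of the front $\rho$. By uniqueness, $u$ up to time $t_0$ depends only on $\rho$ and $w$ up to time $t_0$. The problem can also be restarted at $t_0$: the data $w(t_0+\cdot)$, $u(t_0,\cdot)$, $u_t(t_0,\cdot)$ satisfy \eqref{data} with $\rho(t_0)$ in place of $\rho_0$, and $u(t_0+\cdot,\cdot)$ is the corresponding displacement of the front $\rho(t_0+\cdot)$.
\end{rem}

\section{Energy release rate and flow rule}\label{sec:energy}

Let $\rho$ be an admissible front in $[0,T]$ and let $u$ be its displacement. The total energy, which includes the energy lost by friction, is
\[
\mathcal T(t):=\frac12\int_{B_R}\big(u_t^2+|\nabla u|^2\big)(t,x)\,dx+\alpha\int_0^t\int_{B_R}u_t^2\,dx\,d\tau .
\]
Set $v^\pm:=v_t\pm v_r$. By \eqref{defh} and \eqref{rep},
\begin{equation}\label{vpm}
v^-=2\mu\,\dot f(t-r)+c^-,\qquad v^+=2\mu\,\dot g(t+r)+c^+,
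\end{equation}
where $c^\pm:=(\mu_t\pm\mu_r)h+\mu\,(\partial_t\pm\partial_r)D[h]$ is continuous on $\overline\Omega$. We take \eqref{vpm} as the pointwise definition of $v^\pm$, and hence of $v_t$ and $v_r$. Then $v^\pm$ is continuous up to the boundary along almost every segment $t\pm r=\mathrm{const}$, and it is defined at $(t,0)$ and $(t,\rho(t))$ for a.e.\ $t$. The wave arriving at the front is
\[
p(t):=v^-(t,\rho(t)).
\]

\subsection{Energy identity}

\begin{prop}\label{prop:energy}
For $0\le t_1<t_2\le T$,
\begin{equation}\label{energy}
\mathcal T(t_2)-\mathcal T(t_1)=-\pi\int_{t_1}^{t_2}(R-\rho)\,\dot\rho\,\frac{1-\dot\rho}{1+\dot\rho}\,p^2\,dt-2\pi R\int_{t_1}^{t_2}\dot w(t)\,v_r(t,0)\,dt .
\end{equation}
\end{prop}

\begin{proof}
Let $e^\pm:=(R-r)(v^\pm)^2$, so that the first term of $\mathcal T(t)$ is $\frac\pi2\int_0^{\rho(t)}(e^-+e^+)\,dr$. Both $(\partial_t+\partial_r)v^-$ and $(\partial_t-\partial_r)v^+$ equal the right-hand side of \eqref{eqv}, which is in $L^2(\Omega)$. Hence $e^\pm$ is absolutely continuous along almost every segment $t\pm r=\mathrm{const}$, with derivative in $L^1(\Omega)$, and
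\[
(\partial_t+\partial_r)e^-+(\partial_t-\partial_r)e^+=-4\alpha(R-r)v_t^2 .
\]
We integrate over $\Omega\cap\{t_1<t<t_2\}$, using Fubini's theorem for each term on the left along its own characteristics. The two characteristics through $(t,\rho(t))$ are labelled by $\phi(t)$ and $\psi(t)$, so we obtain
\[
\frac2\pi\big(\mathcal T(t_2)-\mathcal T(t_1)\big)=\int_{t_1}^{t_2}(e^--e^+)(t,0)\,dt-\int_{t_1}^{t_2}\big((1-\dot\rho)e^--(1+\dot\rho)e^+\big)(t,\rho(t))\,dt .
\]
Differentiating \eqref{refl} gives $v^-+v^+=2\dot w$ at $(t,0)$ and $(1-\dot\rho)v^-+(1+\dot\rho)v^+=0$ at $(t,\rho(t))$, for a.e.\ $t$. The two integrands are therefore $-4R\,\dot w\,v_r(t,0)$ and $2(R-\rho)\,\dot\rho\,\frac{1-\dot\rho}{1+\dot\rho}\,p^2$.
\end{proof}

\subsection{Computation of the energy release rate}
The following is \cite[Definition 2.5]{LMS} for circular fronts.

\begin{defin}\label{def:G}
Let $\bar t\in[0,T)$ and $\beta\in(0,1)$. Let $\bar\rho$ be an admissible front, defined beyond $\bar t$, such that
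\begin{equation}\label{ext}
\bar\rho=\rho\ \text{ in }[0,\bar t],\qquad\int_{\bar t}^{\bar t+\delta}|\dot{\bar\rho}-\beta|\,dt=o(\delta)\ \text{ as }\delta\to0^+ .
\end{equation}
Let $\overline{\mathcal T}$ be the total energy for the front $\bar\rho$ and the frozen load $\bar w(t):=w(\min\{t,\bar t\})$. The \emph{dynamic energy release rate} at speed $\beta$ is the energy lost per unit of newly debonded area,
\begin{equation}\label{defG}
\mathcal G_\beta(\bar t):=\lim_{\delta\to0^+}\frac{\overline{\mathcal T}(\bar t)-\overline{\mathcal T}(\bar t+\delta)}{|\mathcal C_{R-\bar\rho(\bar t+\delta),\,R-\rho(\bar t)}|}.
\end{equation}
For $\beta=0$ one sets $\mathcal G_0(\bar t):=\lim_{\beta\to0^+}\mathcal G_\beta(\bar t)$.
\end{defin}

Only increments of the energy appear in \eqref{defG}. Hence $\mathcal G_\beta$ is unchanged, up to the shift in time, when the problem is restarted as in Remark \ref{rem:restart}.

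\begin{prop}\label{prop:G}
For a.e.\ $\bar t\in(0,T)$ the limit \eqref{defG} exists for all $\beta$ and $\bar\rho$ as above, and
\begin{equation}\label{formG}
\mathcal G_\beta(\bar t)=\frac{1-\beta}{1+\beta}\,\frac{p(\bar t)^2}{2}\qquad\text{for every }\beta\in[0,1).
\end{equation}
\end{prop}

\begin{proof}
Since $\phi^{-1}$ preserves null sets, for a.e.\ $\bar t$ the point $s:=\phi(\bar t)$ is a Lebesgue point of $\dot f$ in the $L^2$ sense. Fix such a $\bar t$, and mark with a bar the objects associated with $\bar\rho$ and $\bar w$. By Remark \ref{rem:restart}, $\bar c^-=c^-$ up to time $\bar t$, and $\bar f=f$ in $[-\rho_0,\bar t]$, which contains $[s,s+\rho_0]$. So \eqref{vpm} gives
\[
\bar p(t)-p(\bar t)=2\mu(t,\bar\rho(t))\big(\dot f(\bar\phi(t))-\dot f(s)\big)+o(1)\qquad\text{as }t\to\bar t^+ .
\]
We substitute $\xi=\bar\phi(t)$. As $\bar\phi(\bar t+\delta)\le s+\delta$, we find
\[
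\int_{\bar t}^{\bar t+\delta}(1-\dot{\bar\rho})\,|\bar p-p(\bar t)|^2\,dt\le C\int_s^{s+\delta}|\dot f(\xi)-\dot f(s)|^2\,d\xi+o(\delta)=o(\delta).
\]
Now write \eqref{energy} for $\overline{\mathcal T}$ on $[\bar t,\bar t+\delta]$. The last term vanishes because $\bar w$ is constant there. By the estimate above and the Cauchy--Schwarz inequality, replacing $\bar p^2$ with $p(\bar t)^2$ in the other term causes an error $o(\delta)$. By \eqref{ext}, the numerator and the denominator in \eqref{defG} are then
\[
\pi(R-\rho(\bar t))\,\beta\,\frac{1-\beta}{1+\beta}\,p(\bar t)^2\,\delta+o(\delta)\qquad\text{and}\qquad2\pi(R-\rho(\bar t))\,\beta\,\delta+o(\delta).
\]
This proves \eqref{formG} for $\beta>0$, and the case $\beta=0$ follows in the limit.
\end{proof}

\subsection{The flow rule}
Let $\kappa\colon[\rho_0,R)\to(0,+\infty)$ be the toughness of the glue, as a function of $r$. Griffith's criterion requires that, for a.e.\ $t$,
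\begin{equation}\label{griffith}
0\le\dot\rho(t)<1,\qquad\mathcal G_{\dot\rho(t)}(t)\le\kappa(\rho(t)),\qquad\big(\mathcal G_{\dot\rho(t)}(t)-\kappa(\rho(t))\big)\,\dot\rho(t)=0 .
\end{equation}
By \eqref{formG}, this says that $p^2/2\le\kappa(\rho)$ where $\dot\rho=0$, and that $\frac{1-\dot\rho}{1+\dot\rho}\,p^2/2=\kappa(\rho)$ where $\dot\rho>0$. For an admissible front, \eqref{griffith} is thus equivalent to
\begin{equation}\label{flow}
\frac{1+\dot\rho(t)}{1-\dot\rho(t)}=\max\Big\{1,\frac{p(t)^2}{2\kappa(\rho(t))}\Big\}\qquad\text{for a.e.\ }t .
\end{equation}

\section{The coupled evolution}\label{sec:coupled}

The front is now an unknown. We assume that $\kappa\colon[\rho_0,R)\to(0,+\infty)$ satisfies the following condition, which allows for jumps:
\begin{equation}\label{kappa}
\text{for every }r\in[\rho_0,R)\text{ there is }\varepsilon>0\text{ such that }\kappa\text{ is Lipschitz on }[r,r+\varepsilon].
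\end{equation}

\begin{defin}\label{def:coupled}
A pair $(u,\rho)$ is a \emph{radial solution of the coupled problem} in $[0,T]$ if $\rho$ is an admissible front in $[0,T]$, $u$ is a radial solution of \eqref{equ} extended by zero, and \eqref{griffith} holds a.e. It is a radial solution in $[0,T^*)$ if it is one in $[0,T]$ for every $T<T^*$.
\end{defin}

Fix $\varepsilon\in(0,\rho_0)$ such that $\rho_0+\varepsilon<R$ and $\kappa$ is Lipschitz on $[\rho_0,\rho_0+\varepsilon]$. Extend $\kappa$ by the value $\kappa(\rho_0)$ to $[0,\rho_0)$, extend $h_0$ by zero, and let $L:=\rho_0+2\varepsilon$. We use the coordinates
\[
\xi=t-r,\qquad\eta=t+r .
\]
For $(\xi,\eta)\in[-\rho_0,0]\times[0,L]$ we have $0\le r\le\rho_0+\varepsilon$. Hence the coefficients
\[
a(\xi,\eta):=\frac{q(r)}4,\qquad k(\xi,\eta):=\frac{2\mu(t,r)^2}{\kappa(r)}
\]
are bounded and Lipschitz on this rectangle. For $\xi\in(-\rho_0,0)$ the function $\dot f(\xi)=\frac12(h_1-\dot h_0)(-\xi)$ depends only on the data, by \eqref{init}, and it is square integrable. For $V\in L^1(0,L)$ we define a bounded function $P[\xi,V]$ on $[0,L]$ by
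\[
P[\xi,V](\eta):=\dot f(\xi)+\int_{-\xi}^\eta a(\xi,y)\,V(y)\,dy .
\]
We consider the following Cauchy problem for a function $\xi\mapsto(U(\xi),\gamma(\xi))\in L^1(0,L)\times\R$:
\begin{subequations}\label{ode}
\begin{align}
\dot U&=\chi_{(-\xi,\gamma)}\,P[\xi,U], & U(-\rho_0)&=h_0,\label{odeU}\\
\dot\gamma&=\max\big\{1,\ k(\xi,\gamma)\,|P[\xi,U](L)|^2\big\}, & \gamma(-\rho_0)&=\rho_0.\label{odeg}
\end{align}
\end{subequations}
Solutions are continuous functions, with $0\le\gamma\le L$, that satisfy the equations in integral form.

Let us relate \eqref{ode} to the coupled problem. Let $\rho$ be an admissible front in $[0,T]$, with $T\le\varepsilon$, and let $u$ be its displacement. In the new coordinates the front is the graph of the absolutely continuous function
\begin{equation}\label{defgamma}
\gamma:=\psi\circ\phi^{-1}\colon I\to[\rho_0,L],\qquad I:=[-\rho_0,\phi(T)]\subset[-\rho_0,0).
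\end{equation}
The part of $\overline\Omega$ where $\xi\in I$ is the region $\{-\xi\le\eta\le\gamma(\xi)\}$. We extend $h$ from this region to a continuous function on $I\times[0,L]$ by setting
\begin{equation}\label{defU}
U(\xi)(\eta):=\begin{dcases}
h_0(\eta)&\text{if }\eta\le-\xi,\\
h(t,r)&\text{if }-\xi\le\eta\le\gamma(\xi),\\
0&\text{if }\eta\ge\gamma(\xi).
\end{dcases}
\end{equation}

\begin{lemma}\label{lem:equiv}
Let $\gamma$ and $U$ be given by \eqref{defgamma} and \eqref{defU}. Then $U$ is the only solution of \eqref{odeU} in $I$ for this $\gamma$. Moreover, $(u,\rho)$ solves the coupled problem in $[0,T]$ if and only if \eqref{odeg} holds in $I$.
\end{lemma}

\begin{proof}
In the region $\{-\xi\le\eta\le\gamma(\xi)\}$, formulas \eqref{rep} and \eqref{derD} and the substitution $y=2\tau-\xi$ give
\begin{equation}\label{hxi}
\partial_\xi h=\frac{h_t-h_r}2=\dot f(\xi)+\frac12\int_0^t(qh)(\tau,\tau-\xi)\,d\tau=P[\xi,U(\xi)](\eta).
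\end{equation}
For fixed $\eta$, the function $\xi\mapsto U(\xi)(\eta)$ equals $h_0(\eta)$ until $(\xi,\eta)$ enters this region. Afterwards the point stays in the region, and the function is absolutely continuous with derivative \eqref{hxi}. By Fubini's theorem, $U$ solves \eqref{odeU}. For fixed $\gamma$, the right-hand side of \eqref{odeU} is Lipschitz in $U\in L^1(0,L)$ with constant $L\sup|a|$, so Gronwall's lemma gives uniqueness.

On the front $h$ vanishes, so $p=\mu(h_t-h_r)$ there. Since $U(\xi)$ vanishes on $[\gamma(\xi),L]$, from \eqref{hxi} we obtain, for a.e.\ $t$ and $\xi=\phi(t)$,
\[
p(t)=2\mu(t,\rho(t))\,P[\xi,U(\xi)](\gamma(\xi))=2\mu(t,\rho(t))\,P[\xi,U(\xi)](L).
\]
Finally, $\dot\gamma(\phi(t))=\frac{1+\dot\rho(t)}{1-\dot\rho(t)}$ for a.e.\ $t$. Hence \eqref{flow} and \eqref{odeg} are the same equation.
\end{proof}

\begin{lemma}\label{lem:ode}
For some $\delta\in(0,\varepsilon]$, problem \eqref{ode} has a solution in $[-\rho_0,-\rho_0+\delta]$ with $\gamma\le\rho_0+\varepsilon$. Any two solutions coincide in a right neighborhood of $-\rho_0$.
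\end{lemma}

\begin{proof}
Write \eqref{ode} as $\dot Y=\mathcal F(\xi,Y)$, $Y(-\rho_0)=Y_0$, in the space $L^1(0,L)\times\R$ with the sum of the norms. Let $K$ be the closed ball with center $Y_0$ and radius $\varepsilon$. For $Y_i=(U_i,\gamma_i)\in K$ we have
\begin{gather*}
\|P[\xi,U_1]\|_{L^\infty}\le C\big(1+|\dot f(\xi)|\big),\qquad\|P[\xi,U_1]-P[\xi,U_2]\|_{L^\infty}\le C\|U_1-U_2\|_{L^1},\\
\|\chi_{(-\xi,\gamma_1)}-\chi_{(-\xi,\gamma_2)}\|_{L^1}\le|\gamma_1-\gamma_2| .
\end{gather*}
Since $k$ is bounded and Lipschitz, it follows that
\[
\|\mathcal F(\xi,Y_1)\|\le m(\xi),\qquad\|\mathcal F(\xi,Y_1)-\mathcal F(\xi,Y_2)\|\le m(\xi)\,\|Y_1-Y_2\|,
\]
where $m:=C(1+\dot f^2)\in L^1(-\rho_0,0)$, with a larger constant $C$. There is no issue of measurability, as $\mathcal F$ is a continuous function of $(\xi,\dot f(\xi),Y)$.

Choose $\delta\in(0,\varepsilon]$ with $\int_{-\rho_0}^{-\rho_0+\delta}m\le\min\{\varepsilon,\frac12\}$. For every $\delta'\in(0,\delta]$, the Picard map $Y\mapsto Y_0+\int_{-\rho_0}^{\,\cdot}\mathcal F(s,Y(s))\,ds$ is then a contraction of $C^0([-\rho_0,-\rho_0+\delta'];K)$ into itself. This gives existence. It also gives local uniqueness, because every solution stays in $K$ near $-\rho_0$.
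\end{proof}

\begin{prop}\label{prop:local}
Assume \eqref{data} and \eqref{kappa}. Then the coupled problem has a radial solution in $[0,T]$ for some $T>0$, and any two radial solutions coincide in a right neighborhood of $t=0$.
\end{prop}

\begin{proof}
Let $(\widehat U,\gamma)$ be the solution given by Lemma \ref{lem:ode}. The function $\theta(\xi):=\frac12(\xi+\gamma(\xi))$ is absolutely continuous, satisfies $\dot\theta\ge1$ a.e., and maps $[-\rho_0,-\rho_0+\delta]$ onto an interval $[0,T]$ with $0<T\le\varepsilon$. Its inverse $\phi$ is Lipschitz, with $0<\dot\phi\le1$ a.e. Hence $\rho(t):=t-\phi(t)$ is an admissible front, and \eqref{defgamma} holds. Let $u$ be the displacement of $\rho$ and define $U$ by \eqref{defU}. The first part of Lemma \ref{lem:equiv} gives $U=\widehat U$, and the second part then shows that $(u,\rho)$ solves the coupled problem.

By Lemma \ref{lem:equiv}, any two radial solutions produce solutions of \eqref{ode}, which coincide near $-\rho_0$ by Lemma \ref{lem:ode}. So the fronts coincide near $t=0$, and by Theorem \ref{thm:given} so do the displacements.
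\end{proof}

We can now prove the main result, which contains \cite[Theorem 3.6]{LMS}.

\begin{teo}\label{thm:main}
Assume \eqref{data} and \eqref{kappa}. Then there are $T^*\in(0,+\infty]$ and a radial solution $(u,\rho)$ of the coupled problem in $[0,T^*)$ such that every radial solution is a restriction of $(u,\rho)$. Moreover:
\begin{enumerate}
\item either $T^*=+\infty$, or $T^*<+\infty$ and $\rho(t)\to R$ as $t\to T^*$;
\item $u$ has a continuous representative on $[0,T^*)\times B_R$, and
\[
u\in C^0([0,T^*);W^{1,2}_\rad(B_R))\cap C^1([0,T^*);L^2_\rad(B_R)).
\]
\end{enumerate}
\end{teo}

\begin{proof}
Assumptions \eqref{data} and \eqref{kappa} are preserved when the problem is restarted as in Remark \ref{rem:restart}, so Proposition \ref{prop:local} can be applied at any time. This has two consequences.

First, two solutions coincide as long as both are defined. Otherwise we could restart at the largest time up to which they coincide, and contradict local uniqueness.

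Second, every solution in a compact interval $[0,T]$ can be prolonged. Indeed, restart at $T$ and append to $\rho$ the front given by Proposition \ref{prop:local}. The resulting front is admissible. By Remark \ref{rem:restart}, its displacement agrees with the two given ones before and after $T$, so \eqref{griffith} holds a.e.

Let $T^*$ be the supremum of all $T$ such that a solution exists in $[0,T]$. Then $T^*>0$, all solutions are restrictions of one solution $(u,\rho)$ in $[0,T^*)$, and (2) follows from Theorem \ref{thm:given}. Suppose that $T^*<+\infty$ and $\lim_{t\to T^*}\rho(t)<R$. Then $\rho$ extends to an admissible front in $[0,T^*]$. Together with its displacement it solves the coupled problem in $[0,T^*]$, so it can be prolonged. This contradicts the definition of $T^*$ and proves (1).
\end{proof}

\begin{rem}
The time interval is half-open because admissible fronts take values below $R$. If $T^*<+\infty$, the solution nevertheless belongs to $W^{1,2}((0,T^*)\times B_R)$. To see this, let $\zeta(r):=\max\{0,1-r/\rho_0\}$. By \eqref{eqv}, $|(\partial_t-\partial_r)(\zeta e^+)|\le C(e^-+e^+)$, with $C$ independent of time. Integrating as in Proposition \ref{prop:energy}, we get
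\[
\int_0^te^+(\tau,0)\,d\tau\le C+C\int_0^t\mathcal T(\tau)\,d\tau\qquad\text{for }t<T^* .
\]
Since $v_r(t,0)=v^+(t,0)-\dot w(t)$, identity \eqref{energy} yields $\mathcal T(t)\le C+C\int_0^t\mathcal T$. By Gronwall's lemma, $\mathcal T$ is bounded in $[0,T^*)$.
\end{rem}

\end{document}
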